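\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\CP}{\mathbb{CP}}

\begin{document}

\title{Classification of six--point Yang--Baxter maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the coupled Yang--Baxter maps of six--point type, a problem raised by Papageorgiou and Tongas. Up to M\"obius transformations and twists, the nonlinear ones are the lifts of the Adler--Bobenko--Suris equations, three maps of Adler and Yamilov, and a monomial map. The lift of the discrete Krichever--Novikov equation is the only one associated to an elliptic curve. No degree bound, symmetry, invertibility or Lax matrix is assumed.
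\end{abstract}

\section{Introduction}

The Yang--Baxter (YB) equation first appeared as the condition for factorized scattering and for commuting transfer matrices \cite{yang,baxter}. Drinfel'd \cite{drin} asked for its set--theoretic solutions, which following Veselov \cite{ves} are called YB maps. Rational YB maps are closely tied to three--dimensionally consistent equations on quad--graphs.

For one field, both subjects have classification theorems. Adler, Bobenko and Suris (ABS) listed the consistent multi--affine equations which have the symmetries of the square and the tetrahedron property \cite{ABS1}. Their list is headed by Adler's discrete Krichever--Novikov (KN) equation \cite{adler}. The symmetry assumption was removed in \cite{ABS3,boll}, still for multi--affine equations. Quadrirational YB maps of $\CP^1\times\CP^1$ were studied in \cite{ABS2,PSTV}.

Papageorgiou and Tongas \cite{PT} showed that two--field systems of a certain shape, the six--point scheme, are YB maps. Their main results are two such maps with parameters on elliptic curves. One is a lift of the discrete KN equation, and the other comes from the Landau--Lifshits system of Adler and Yamilov \cite{AY}. They closed by asking for an exhaustive list of representatives. Later work produced multiparameter examples and Poisson structures \cite{KP,KT}, as well as two--component YB maps of other shapes \cite{KNPT,kels}. As far as we know, no exhaustive list has been obtained.

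The aim of this paper is to give such a list. We assume only that the two functions which define the map are rational and depend on all their field arguments. The parameters may range over a variety of any dimension. Most entries of the list are known maps, and what is new is that there are no others. In the affine case we determine the linear part of the map, but we do not list the possible free terms.

Section \ref{sec:def} fixes the notation, and Section \ref{sec:list} presents the list and the theorem. In Section \ref{sec:curve} we attach a biquadratic curve to every map. The use of biquadratics, their discriminants and singular solutions is taken from \cite{ABS1,ABS3}. There the biquadratics come from the multi--affine ansatz. Here they come from one--parameter subgroups, by an elementary instance of the principle that algebraic dependences produce groups, cf.\ \cite{ES}. Sections \ref{sec:Q}--\ref{sec:lines} treat the three possible shapes of the curve, and Section \ref{sec:concl} contains some consequences.

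\section{Definitions and notation}\label{sec:def}

\subsection*{Six--point maps}

Let $\mathcal C$ be an irreducible complex algebraic variety, possibly a point, and let $\mathbb X=\CP^1\times\CP^1$.

\begin{defin}
A six--point map is a family of rational maps of $\mathbb X\times\mathbb X$ of the form
\[
R_{(\alpha,\beta)}\big((u,y),(x,v)\big)=\big((F(x,u,v;\alpha,\beta),v),(u,G(y,u,v;\alpha,\beta))\big),
\]
where $F,G$ are rational in the fields and in $\alpha,\beta\in\mathcal C$. It is called coupled if none of $F_x,F_u,F_v,G_y,G_u,G_v$ vanishes identically. It is a lift if $F=G$, and affine if $F,G$ are polynomials of total degree one in the fields.
\end{defin}

The points $\alpha_1,\alpha_2,\alpha_3\in\mathcal C$ are generic and independent, and $\alpha_0$ is a fixed generic point. For functions of the parameters we write $a_i=a(\alpha_i)$, $c_{ij}=c(\alpha_i,\alpha_j)$. A \emph{constant} depends neither on fields nor on parameters. We call $c_{ij}$ a cocycle if $c_{12}c_{23}=c_{13}$. Then $c_{ij}=b_i/b_j$ with $b_i=c_{i0}$, and similarly in additive notation.

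Denote the maps $x\mapsto F_{ij}(x,u,v)$ and $y\mapsto G_{ij}(y,u,v)$ by $P_{ij}(u,v)$ and $Q_{ij}(u,v)$. Starting from independent variables $u,v,u_1,v_3$, put
\begin{equation}\label{cube}
u_2=P_{12}(u,v_3)u_1,\quad v_2=Q_{23}(u_1,v)v_3,\quad u_3=P_{13}(u,v_2)u_1,\quad v_1=Q_{13}(u_2,v)v_3 .
\end{equation}
For a coupled map each pair $(u_k,v)$, $(u,v_k)$ is algebraically independent. Apply the two sides of the YB equation $R^{(2,3)}R^{(1,3)}R^{(1,2)}=R^{(1,2)}R^{(1,3)}R^{(2,3)}$ to $((u,y),(u_1,v_3),(x,v))$. As in \cite{PT}, the equation becomes
\begin{align}
P_{12}(u_3,v)P_{23}(u_1,v)&=P_{13}(u_2,v),\tag{Y1}\\
Q_{12}(u_3,v)\,v_2&=v_1,\tag{Y2}\\
P_{23}(u,v_1)\,u_2&=u_3,\tag{Y3}\\
Q_{23}(u,v_1)Q_{12}(u,v_3)&=Q_{13}(u,v_2).\tag{Y4}
\end{align}
The map is unitary if $P_{21}P_{12}=Q_{21}Q_{12}=\mathrm{Id}$.

\subsection*{Transformations of six--point maps}

A \emph{M\"obius change} applies one constant M\"obius transformation to $x,u,F$ and another to $y,v,G$. The \emph{mirror} of $R$ is defined by the functions $G_{21}(x,v,u)$ and $F_{21}(y,v,u)$. Passing to the mirror exchanges (Y1) with (Y4) and (Y2) with (Y3), so every statement below has a mirror version.

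A \emph{symmetry} of $R$ is a pair $(s,\tilde s)$ of M\"obius transformations such that, for all values of the parameters,
\[
P(su,\tilde sv)=sP(u,v)s^{-1},\qquad Q(su,\tilde sv)=\tilde sQ(u,v)\tilde s^{-1}.
\]
Let $(s_i,\tilde s_i)$ be commuting symmetries which depend rationally on $\alpha_i$. The corresponding \emph{twist} of $R$ is
\begin{equation}\label{twist}
P^*_{12}(u,v)=s_2^{-1}P_{12}(u,\tilde s_1\tilde s_2v)\,s_1,\qquad
Q^*_{12}(u,v)=\tilde s_2^{-1}Q_{12}(u,\tilde s_1\tilde s_2v)\,\tilde s_1 .
\end{equation}
On the lattice this is the point transformation $(u,v)\mapsto(s_1^ns_2^mu,\tilde s_1^n\tilde s_2^mv)$ at the site $(n,m)$. Such transformations are familiar. They give the equations A1, A2 of \cite{ABS1} and the multiparameter cross--ratio map of \cite{KT}.

\begin{prop}\label{prop:twist}
A twist of a coupled YB map is a coupled YB map. It is unitary if and only if the original map is.
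\end{prop}
\begin{proof}
Compute \eqref{cube} for the twist. For $\{i,j,k\}=\{1,2,3\}$ put $\hat u_k=s_ku_k$, $\hat v_k=\tilde s_i\tilde s_jv_k$ and $\hat v=\tilde s_1\tilde s_2\tilde s_3v$. Then
\[
P^*_{ij}(u,v_k)=s_j^{-1}P_{ij}(u,\hat v_k)s_i,\qquad P^*_{ij}(u_k,v)=(s_js_k)^{-1}P_{ij}(\hat u_k,\hat v)s_is_k,
\]
and the same holds for $Q$ with $\tilde s$. So \eqref{cube} and (Y1)--(Y4) turn into the same relations for $R$ in the hatted variables. The last claim is immediate from \eqref{twist}.
\end{proof}

\section{Normal forms}\label{sec:list}

\subsection*{The list}

The parameters of the two factors are denoted by $a,b$. The lift of an equation below is the map for which $F=G$ is its solution for $z$.
\begin{align*}
\mathrm{Q4}:&\quad \mathsf s(a)(ux+zv)-\mathsf s(b)(uz+xv)=\mathsf s(a-b)\big(uv+xz-\mathsf s(a)\mathsf s(b)(1+uxzv)\big),\\
\mathrm{Q3}^\delta:&\quad \sinh a\,(ux+zv)-\sinh b\,(uz+xv)=\sinh(a-b)(uv+xz+\delta\sinh a\sinh b),\\
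\mathrm{Q2}:&\quad a(u-z)(x-v)-b(u-x)(z-v)=ab(b-a)(u+x+z+v-a^2+ab-b^2),\\
\mathrm{Q1}^\delta:&\quad a(u-z)(x-v)-b(u-x)(z-v)=\delta\,ab(b-a),\\
\mathrm{H3}^\delta:&\quad a(ux+zv)-b(uz+xv)=\delta(a^2-b^2),\\
\mathrm{H2}:&\quad (z-x)(u-v)=(a-b)(u+x+z+v-a-b),\\
\mathrm{H1}:&\quad (z-x)(u-v)=a-b,\\
\mathrm{M}^\pm:&\quad z=x\,(u/v)^{\pm1}.
\end{align*}
Here $\delta\in\{0,1\}$, and $\mathsf s'^2=\mathsf s^4+k\mathsf s^2+1$, $\mathsf s(0)=0$, $\mathsf s'(0)=1$, $k\ne\pm2$. The algebraic parameter is $(\mathsf s(a),\mathsf s'(a))$ for Q4 and $e^a$ for Q3. The lift of Q4 is the KN map of \cite{PT}. We also need three maps from \cite{AY}:
\begin{align*}
\mathrm{AY1}:&\quad F=x-\frac{(a-b)u}{1+uv},&&G=y+\frac{(a-b)v}{1+uv},\\
\mathrm{AY2},\ \mathrm{AY3}:&\quad F=u+(x-u)\frac{w-a}{w-b},&&G=v+(y-v)\frac{w-b}{w-a},
\end{align*}
where $w=u+v$ for AY2 and $w=uv$ for AY3. The lifts above and these three maps form the \emph{nonlinear list}. The \emph{linear list} consists of the lifts of
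\[
\mathrm L^\pm:\quad z=x\pm(u-v),\qquad\qquad \mathrm{L1}:\quad z=x+\frac{a-b}{a+b}(u-v),
\]
and of the map
\[
\mathrm{L2}:\quad F=x+\frac{B-A}{1-ab}(u+abv),\qquad G=\frac ab\,y+\frac{a(B-A)}{1-ab}(u+v),
\]
whose parameters $(a,A)$, $(b,B)$ lie on a curve $A^2+a+a^{-1}=\mathrm{const}$.

\begin{thm}\label{thm:main}
Let $R$ be a coupled six--point YB map. After a M\"obius change, and after replacing $\mathcal C$ by a finite cover, one of the following holds.

(i) $R$ is a twist of a map in the nonlinear list.

(ii) $R$ is affine, and its linear part is a twist of a map in the linear list.

\noindent In both cases the parameter of the listed map, if it has one, is a nonconstant rational function of $\alpha\in\mathcal C$. Conversely, all twists of the maps in the two lists are coupled YB maps.
\end{thm}

The theorem follows from Propositions \ref{prop:twist}, \ref{prop:exist}, \ref{prop:shape} and those of Sections \ref{sec:Q}--\ref{sec:lines}.

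\begin{rem}
Without the coupling assumption arbitrary functions appear. For every nonzero rational $g$, the pair $F=x$, $G=y\,g(u;\beta)/g(u;\alpha)$ satisfies (Y1)--(Y4).
\end{rem}

\subsection*{The YB property}

We use two known facts. The first is that the equations Q and H are three--dimensionally consistent and have the tetrahedron property \cite{ABS1}. In our notation, (Y2) and (Y3) hold for their lifts, and $v$ is a rational function of $u_1,u_2,u_3$.

The second concerns singular solutions. Put
\begin{equation}\label{flist}
f(t)=\mathsf s(t+t_0),\ \ \cosh t,\ \ t^2,\ \ e^t,\ \ t\qquad\text{for}\qquad \mathrm{Q4},\ \mathrm{Q3}^1,\ \mathrm{Q2},\ \mathrm{Q3}^0,\ \mathrm{Q1}^1,
\end{equation}
where $\mathsf s'(t_0)=0$, so that the first three functions are even. For $u=f(\tau)$, $v=f(t)$, the M\"obius map $x\mapsto z$ satisfies
\begin{equation}\label{interp}
f(t\pm b)\mapsto f(t\pm a),\qquad f(\tau\pm a)\mapsto f(\tau\pm b).
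\end{equation}
This is read off from the three--leg forms \cite{ABS1,AS}, or from the addition theorem for $f$. Property \eqref{interp} determines the equation. In particular $(s,s)$ is a symmetry whenever $s$ is a M\"obius map induced by $t\mapsto\pm t+c$.

\begin{prop}\label{prop:exist}
The maps of the nonlinear list are YB maps. All of them except $\mathrm M^\pm$ are unitary.
\end{prop}
\begin{proof}
For Q, H and AY this is stated in \cite{PT,AY}, and we include a short argument. For Q and H the field generated by $u_1,u_2,u_3,v_3$ contains $u$ and $v$. So $v_3$ is transcendental over $u_1,u_2,u_3,v$. By (Y2) the two sides of (Y1) agree at $v_3$, hence they are equal. These lifts are their own mirrors, so (Y4) holds too.

For the lift of an equation $z=x\phi_{12}(u/v)$ put $X_k=u_k/v$, $Y_k=u/v_k$. Then \eqref{cube} and the YB equation read
\begin{gather}
X_2=X_1\phi_{12}(Y_3),\quad Y_2=Y_3/\phi_{23}(X_1),\quad X_3=X_1\phi_{13}(Y_2),\quad Y_1=Y_3/\phi_{13}(X_2),\label{hex}\\
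\phi_{12}(X_3)\phi_{23}(X_1)=\phi_{13}(X_2),\qquad \phi_{23}(Y_1)\phi_{12}(Y_3)=\phi_{13}(Y_2).\label{hexYB}
\end{gather}
For $\mathrm M^\pm$ we find $X_3=Y_3^{\pm1}$, $Y_1=X_1^{\mp1}$, and \eqref{hexYB} follows. The identities \eqref{hexYB} also hold for
\begin{equation}\label{H3tw}
\phi_{12}(w)=\frac{b_1}{b_2}\,\frac{w-a_1b_2}{w-a_2b_1},
\end{equation}
since this is $\mathrm{H3}^0$ with parameters $\sqrt{b_i/a_i}$, twisted by the scalings with factors $\sqrt{a_ib_i}$.

For AY2 and AY3 put $X_k=w(u_k,v)-w(u,v)$, $Y_k=w(u,v_k)-w(u,v)$. Then \eqref{cube} becomes \eqref{hex}, where $\phi$ is \eqref{H3tw} with $b_i=1$ and with $a_i-w(u,v)$ in place of $a_i$. Moreover
\[
w(F,v)-a=F_x\cdot(w(x,v)-b),\qquad w(u,G)-b=G_y\cdot(w(u,y)-a).
\]
So the first identity \eqref{hexYB} gives (Y1), (Y2), and the second gives (Y3), (Y4).

The map AY1 is obtained from H1 by replacing $u$ by $-1/u$ in $F$, and $v$ by $-1/v$ in $G$. This preserves (Y2) and (Y3). Now (Y2) says that $\sum(a_1-a_2)/(1+u_3v)=0$, the sum being cyclic. This gives (Y1), since $uv/(1+uv)=1-1/(1+uv)$, and (Y4) is its mirror. Unitarity is seen by exchanging $x$ with $z$ and $a$ with $b$.
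\end{proof}

\section{The biquadratic curve of a YB map}\label{sec:curve}

From now on $R$ is a coupled six--point YB map, and $W_{ij}=(P_{ij},Q_{ij})$.

\begin{prop}
$P$ and $Q$ are M\"obius transformations, and in $PGL_2\times PGL_2$ we have
\begin{align}
W_{12}(u_3,v)W_{23}(u_1,v)&=W_{13}(u_2,v),\label{T1}\\
W_{23}(u,v_1)W_{12}(u,v_3)&=W_{13}(u,v_2).\label{T2}
\end{align}
\end{prop}
\begin{proof}
By (Y1) the degree $d\geq1$ of $P$ satisfies $d^2=d$, and similarly for $Q$. Since $G_v\neq0$, the variables $u,u_1,v_2,v_3$ are independent, and by (Y4) $v_1$ is algebraic over $u,v_2,v_3$. So $u_1$ is transcendental over $u,v_1,v_2,v_3$. By (Y3) the $P$--components of the two sides of \eqref{T2} agree at $u_1$, hence they are equal. This proves \eqref{T2}, and \eqref{T1} is its mirror.
\end{proof}

We identify the Lie algebra of $PGL_2$ with the vector fields $h(x)\partial_x$, $\deg h\le2$. Zeros and discriminants of such fields are taken on $\CP^1$.

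\begin{prop}\label{prop:fields}
For fixed generic $v$, the values $W_{12}(u,v)$ lie in a coset of a connected one--dimensional algebraic group. The same is true for fixed generic $u$. There are nonzero rational functions $\theta_{12}(u,v)$, $\chi_{12}(u,v)$ and $h_i(x,v)$, $p_i(x,u)$, $q_i(y,v)$, $\tilde h_i(u,y)$, the last four being polynomials of degree at most two in $x$ or $y$, such that for $F=F_{12}$, $G=G_{12}$
\begin{equation}\label{fields}
\begin{aligned}
F_u&=\theta_{12}h_1(F,v)=\theta_{12}h_2(x,v)F_x,&\quad F_v&=\chi_{12}p_2(F,u)=\chi_{12}p_1(x,u)F_x,\\
G_u&=\theta_{12}q_1(G,v)=\theta_{12}q_2(y,v)G_y,& G_v&=\chi_{12}\tilde h_2(u,G)=\chi_{12}\tilde h_1(u,y)G_y.
\end{aligned}
\end{equation}
The discriminants $r(v)$ of $h_i$ and $\tilde r(u)$ of $\tilde h_i$ do not depend on $\alpha_i$. Those of $q_i$ and $p_i$ are nonzero constant multiples of $r$ and $\tilde r$, respectively.
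\end{prop}
\begin{proof}
Fix $v$ and let $C_{ij}$ be the Zariski closure of the set of values $W_{ij}(\cdot,v)$. It is an irreducible curve. The variables $u_1,u_2$ are independent because $F_u\ne0$, and by \eqref{T1} each $u_k$ is algebraic over the other two. So $u_1,u_3$ are independent, and $C_{12}C_{23}\subset C_{13}$. Hence $gC_{23}=C_{13}=C_{12}g'$ for all $g\in C_{12}$, $g'\in C_{23}$.

The stabilizer $L$ of $C_{13}$ under left multiplication contains $C_{12}C_{12}^{-1}$ and acts freely. So $C_{13}$ is a single coset of $L$, and $L$ is connected of dimension one. As $L=C_{13}C_{13}^{-1}=C_{12}C_{12}^{-1}$, it depends only on $v$ and $\alpha_1$, and we write $L=L_1$. Moreover $L_2=g^{-1}L_1g$.

Choose a generator $\Xi_i$ of the Lie algebra of $L_i$ which is rational in $(v,\alpha_i)$, for instance $\partial_uW_{i0}\,W_{i0}^{-1}$ at a fixed $u$. Since $L_1$ is commutative, $\mathrm{Ad}(W_{12})\Xi_2=\kappa_{12}(v)\Xi_1$ with $\kappa_{12}$ independent of $u$. By \eqref{T1} $\kappa$ is a cocycle, so we can rescale $\Xi_i$ to make $\kappa=1$. Write $\Xi_i=(h_i\partial_x,q_i\partial_y)$ and $\partial_uW_{12}\,W_{12}^{-1}=\theta_{12}\Xi_1$. This gives the left column of \eqref{fields}. Both components are nonzero because $R$ is coupled, and discriminants are invariant under conjugation.

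If $L_i$ is the additive group, both discriminants vanish. Otherwise it is the multiplicative group, acting on the two factors with nonzero integer weights $m,n$, and the discriminants are in the ratio $m^2:n^2$. The remaining statements are the mirrors of these.
\end{proof}

\begin{prop}
The functions in \eqref{fields} can be normalized so that
\begin{equation}\label{biq}
h_i(u,v)=\lambda_i\,\tilde h_i(u,v),\qquad \chi_{12}=c\,\lambda_1\lambda_2\,\theta_{12},
\end{equation}
where $\lambda$ is a function on $\mathcal C$ and $c$ is a constant. In particular $h_i$ is a biquadratic polynomial.
\end{prop}
\begin{proof}
Put $\rho_i=h_i/\tilde h_i$ and $\omega_{ij}=\chi_{ij}/\theta_{ij}$. For fixed $u_1,v$, the functions $u_2,u_3$ of $(u,v_3)$ are dependent by \eqref{T1}. So the ratio of the derivatives with respect to $v_3$ and $u$ is the same for both. By \eqref{fields},
\[
\omega_{12}(u,v_3)\frac{p_1(u_1,u)}{h_2(u_1,v_3)}=\omega_{13}(u,v_2)\frac{p_1(u_1,u)}{h_3(u_1,v_2)}\,\frac{\tilde h_3(u_1,v_2)}{\tilde h_2(u_1,v_3)},
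\]
that is, $\omega_{12}(u,v_3)/\rho_2(u_1,v_3)=\omega_{13}(u,v_2)/\rho_3(u_1,v_2)$. The variables $u,u_1,v_2,v_3$ are independent, so the left side does not depend on $(v_3,\alpha_2)$. Hence $\rho_i=A(u)B_i(v)$, and $\omega_{12}/B_2(v)$ depends only on $(u,\alpha_1)$. The mirror statement is that $\rho_i=A_i(u)B(v)$, and $\omega_{12}/A_1(u)$ depends only on $(v,\alpha_2)$. Together they give
\[
\rho_i=\lambda_iA(u)B(v),\qquad\omega_{12}=c\lambda_1\lambda_2A(u)B(v).
\]
It remains to divide $h,q$ by $B(v)$ and to multiply $\tilde h,p$ by $A(u)$.
\end{proof}

We are still free to multiply $\lambda$ by a constant. Let $E_i\subset\mathbb X$ be the curve $h_i=0$, of bidegree $(2,2)$. By a \emph{line} we mean a fibre of one of the two projections of $\mathbb X$. Other irreducible curves are called \emph{oblique}.

Denote the zeros of $h_i,p_i,\tilde h_i,q_i$ by $x_i^\pm(v)$, $\xi_i^\pm(u)$, $y_i^\pm(u)$, $\eta_i^\pm(v)$. We label them by the derivative of the field at the zero, which is one of the two square roots of the discriminant. For fixed $u,v$ they are then rational functions of $\alpha_i$. M\"obius maps preserve these derivatives, so \eqref{fields} gives
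\begin{equation}\label{zeros}
P_{12}:\ x_2^\pm\mapsto x_1^\pm,\quad \xi_1^\pm\mapsto\xi_2^\pm,\qquad\qquad Q_{12}:\ y_1^\pm\mapsto y_2^\pm,\quad\eta_2^\pm\mapsto\eta_1^\pm .
\end{equation}

\begin{prop}\label{prop:shape}
After a M\"obius change, and up to a constant factor in $h_i$, one of the following holds.

(a) $E_i$ contains no line.

(b) $h_i=uv-a_i$ with $a_i\neq0$ and $\lambda$ constant, or $h_i=u+\lambda_iv-a_i$.

(c) $h_i=uv$ with $\lambda$ constant, or $h_i=\mu_i$ does not depend on $u,v$.

\noindent A zero of $h_i$ which is independent of $v$ is a fixed point of $P$ and a zero of $p_i$, and the mirror statement holds.
\end{prop}
\begin{proof}
If $x_i^+$ is independent of $v$, differentiating $F(x_2^+,u,v)=x_1^+$ gives $p_1(x_2^+,u)=0$. Since $p_1$ does not involve $\alpha_2$, the zero $x^+$ is a constant. This proves the last claim.

Suppose both $x^\pm$ are constant. Then so are $y^\pm$, and $h_i=\mu_ie(u)\tilde e(v)$. If $e$ has distinct zeros, so has $p_i$. Then $\tilde r\neq0$ and $\tilde e$ has distinct zeros. The converse is the mirror statement. So $h_i=\mu_i$ or $h_i=\mu_iuv$. In the second case $\mu$ and $\lambda$ are constant, because $r,\tilde r$ do not depend on $\alpha_i$. This is (c).

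Suppose exactly one of $x^\pm$ is constant, and move it to $\infty$. Then $h_i=\rho(v)(u-T_i(v))$ with $T_i$ nonconstant. We have $\tilde r\ne0$, because a pencil of quadratic polynomials cannot consist of squares. Since $p_i$ vanishes at $\infty$, its discriminant is a square, and hence so is $\tilde r$. Thus $y_i^\pm$ are rational in $u$, and $T_i$ is a M\"obius map. So exactly one of $y^\pm$ is constant, and we move it to $\infty$ as well. Now $h_i=Auv+Bu+C_iv+D_i$, where $Av+B$ and $(Au+C_i)/\lambda_i$ are square roots of $r$ and $\tilde r$ and so do not depend on $\alpha_i$. The cases $A\ne0$ and $A=0$ give (b).

If neither $x^\pm$ is constant, then by the mirror of the above neither $y^\pm$ is. This is (a).
\end{proof}

\section{Curves without lines: the KN map and its degenerations}\label{sec:Q}

Throughout this section we are in case (a).

\begin{prop}
There is an oblique curve $\Gamma$, depending on $\alpha_1,\alpha_2$, on which for a suitable choice of labels
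\begin{equation}\label{Gamma}
x_2^+(v)=\xi_1^+(u),\quad x_1^-(v)=\xi_2^-(u),\qquad y_1^+(u)=\eta_2^+(v),\quad y_2^-(u)=\eta_1^-(v).
\end{equation}
\end{prop}
\begin{proof}
Regard $P,Q$ as rational maps to the projective space $\CP^3$ of matrices. For fixed $v$, $W_{12}(\cdot,v)$ is a nonconstant rational map to the affine curve $C_{12}$, so it has a pole. As $v$ varies, the poles sweep out a curve, and we let $\Gamma$ be one of its components.

When an element of a one--parameter algebraic subgroup of $PGL_2$ goes to infinity, it tends to a matrix of rank one whose image and kernel are the two zeros of the generator. These coincide in the unipotent case. By \eqref{zeros}, on $\Gamma$ the matrix $P$ therefore has kernel $x_2^+$ and image $x_1^-$, and $Q$ has kernel $\eta_2^+$ and image $\eta_1^-$.

Suppose that $\Gamma$ is a line $u=u_0$. For generic $u$ the matrices $P(u,v)$ lie in a coset, hence on a straight line of $\CP^3$. By continuity so do the matrices $P(u_0,v)$. A straight line of singular matrices has a common kernel or a common image, which contradicts (a). So $\Gamma$ is oblique. We can then compute the same kernels and images at fixed generic $u$, and this gives \eqref{Gamma}.
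\end{proof}

\begin{prop}
If $r=0$, then after a M\"obius change $R$ is a twist of the lift of $\mathrm{Q1}^0$.
\end{prop}
\begin{proof}
Here $E_i$ is the doubled graph of a M\"obius map $u=T_iv$. So $\tilde r=0$, and $\xi_i,\eta_i$ are rational functions. By \eqref{Gamma} each of $u,v$ is a rational function of the other on $\Gamma$. Hence $\xi_i,\eta_i$ are M\"obius maps, and
\[
\xi_1^{-1}T_2=\xi_2^{-1}T_1=T_1\eta_2=T_2\eta_1 .
\]
Normalize $T_0=\mathrm{Id}$ and put $\sigma=\eta_0$. We get $\xi_i^{-1}=\sigma T_i=T_i\sigma=\eta_i$, and the $T_i$ commute. After the change $v=\sigma v'$, the maps $T_i$, $\xi_i^{-1}$ and $\eta_i$ are all equal to commuting maps $s_i$.

Put $\hat v=s_1s_2v$. By \eqref{zeros}, $\hat P=s_2P_{12}s_1^{-1}$ and $\hat Q=s_2Q_{12}s_1^{-1}$ fix $u$ and $\hat v$. Write $h_i=(u-s_iv)^2/(a_is_i'(v))$. By \eqref{fields}, $\hat P$ takes $(x-\hat v)^2\partial_x/a_2$ to $(x-\hat v)^2\partial_x/a_1$. So $z=\hat Px$ satisfies
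\[
\frac{a_1}{z-\hat v}-\frac{a_2}{x-\hat v}=\frac{a_1-a_2}{u-\hat v},
\]
which is $\mathrm{Q1}^0$. In the same way $\hat Q$ is given by $\mathrm{Q1}^0$ with parameters $\lambda_ia_i$.

The map $s_2$ takes $p_2\partial_x$ to a field $\pi_2(u)(z-u)^2\partial_z/a_2$. Differentiating the last equation we find
\[
\theta_{12}=\frac{a_1-a_2}{(u-\hat v)^2}\,\frac{d\hat v}{dv}=-\pi_2(u)\chi_{12}.
\]
So $\chi_{12}/\theta_{12}$ does not depend on $\alpha_1$, and $\lambda$ is constant by \eqref{biq}. Hence $\hat Q=\hat P$. Finally, every pair $(s,s)$ is a symmetry of $\mathrm{Q1}^0$.
\end{proof}

\begin{prop}
If $r\ne0$, then after a M\"obius change $R$ is a twist of the lift of $\mathrm{Q4}$, $\mathrm{Q3}^\delta$, $\mathrm{Q2}$ or $\mathrm{Q1}^1$.
\end{prop}
\begin{proof}
First we uniformize. The curve $E_0$ is reduced. It is smooth, nodal or cuspidal, or it is the union of two M\"obius graphs, transversal or tangent. In the first three cases its smooth part is a quotient of $\mathbb C$ by a discrete subgroup, and the two projections are the quotients by reflections $t\mapsto\mathrm{const}-t$. So after a M\"obius change $E_0$ has the classical parametrization $v=f(t)$, $u=f(t\pm a_0)$, with $f$ as in \eqref{flist} in this order, and $a_0\neq0$. Both $r$ and $\tilde r$ are then constant multiples of $f'^2$.

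Write $u=f(\tau)$ and normalize $\lambda_0=1$. On $E_i$ we have $\partial_uh_i=\pm\sqrt r$ and $\partial_vh_i=\pm\lambda_i\sqrt{\tilde r}$. So $d\tau=\lambda_i\,dt$, the constant factor being fixed by continuity from $\alpha_0$. Thus
\[
x_i^\pm=f(T_i^\pm t),\qquad T_i^\pm t=\lambda_it+b_i\pm a_i,\qquad b_0=0,
\]
and the zeros of $\tilde h_i$ are $f((T_i^\pm)^{-1}\tau)$. If $f$ is even, then $b=0$. If $f$ is periodic, then $\lambda=1$, because $\lambda_i$ must preserve the periods.

Next, write $\Gamma$ locally as $\tau=\gamma_{12}(t)$. The relations \eqref{Gamma} say that
\begin{equation}\label{gam}
\gamma_{12}=S_1^+T_2^+=S_2^-T_1^-,\qquad \gamma_{12}=T_1^{\varepsilon}\tilde S_2^+=T_2^{-\varepsilon}\tilde S_1^-,
\end{equation}
where $\varepsilon$ is a sign, and the germs $S,\tilde S$ are defined by $\xi_i^\pm=f((S_i^\pm)^{-1}\tau)$ and $\eta_i^\pm=f(\tilde S_i^\pm t)$. If both $T^\pm$ were independent of the parameter, so would be $\gamma$ and $\xi^+$. Then $P$ would fix the three points $x^\pm,\xi^+$ and be the identity, which is impossible.

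Suppose $T^+$ depends on the parameter. Differentiating $S_1^+T_2^+=T_2^{-\varepsilon}\tilde S_1^-$ with respect to $\alpha_2$, we see that $\gamma_{12}$ takes a nonzero field $(\ell t+m)\partial_t$ to a field $(\ell\tau+m')\partial_\tau$, with the same $\ell=\dot\lambda_2/\lambda_2$. Hence $\gamma_{12}$ is affine. If $T^-$ depends on the parameter, we use $\alpha_1$ instead. So all the maps in \eqref{gam} are affine. With one parameter frozen, \eqref{gam} expresses $S,\tilde S$ through $T$. All these formulas therefore continue analytically in the parameters, and we may use them near $\alpha_0$.

Put $\sigma=\gamma_{00}$ and $D_i^\pm=(T_0^\pm)^{-1}T_i^\pm$. The first half of \eqref{gam} gives
\begin{equation}\label{DD}
S_i^\pm T_0^\pm=\sigma D_i^\mp,\qquad \gamma_{12}=\sigma D_1^-D_2^+=\sigma D_2^+D_1^- .
\end{equation}
We claim that $D^+\neq D^-$. Otherwise put $K=D_1D_2^{-1}$. By \eqref{zeros} and \eqref{DD}, $P_{12}$ sends $f(w\pm a_0)$ to $f(Kw\pm a_0)$ for the two independent values $w=D_2t$ and $w'=D_1^{-1}\sigma^{-1}\tau$. If $\lambda=1$, then $K$ is the translation by $b_1-b_2$. It induces a M\"obius map, which must be $P_{12}$, and this contradicts $F_u\neq0$. If $\lambda$ is not constant, then $f$ is $t$ or $t^2$, and the cross--ratio
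\[
\frac{(f(w+a_0)-f(w'+a_0))\,(f(w-a_0)-f(w'-a_0))}{(f(w+a_0)-f(w'-a_0))\,(f(w-a_0)-f(w'+a_0))}
\]
is invariant under $(w,w')\mapsto(Kw,Kw')$. This rational function has a pole along $w'-w=2a_0$, and the slope of $K$ takes infinitely many values. So it has infinitely many polar curves, which is absurd. The claim follows.

By \eqref{DD} the maps $D_i^+$ and $D_i^-$ commute, and both have slope $\lambda_i$. If $\lambda_i\neq1$ they would coincide. Hence $\lambda=1$, and $a$ is not constant. Let $\sigma t=\epsilon t+c$, so that
\[
\gamma_{12}(t)=\epsilon(t+b_1+b_2-a_1+a_2)+c .
\]
By the second half of \eqref{gam}, $\gamma_{12}(t)-(b_1+\varepsilon a_1)-(b_2-\varepsilon a_2)$ is independent of the parameters. Thus $(\epsilon-1)b$ and $(\epsilon+\varepsilon)a$ are constant. So $\epsilon=-\varepsilon=\pm1$, and $b=0$ if $\epsilon=-1$. The maps $s_it=\sigma(t+b_i)$ therefore commute, and
\[
\xi_i^\pm=f(s_i^{-1}\tau\pm a_i),\qquad \eta_i^\pm=f(\sigma(t+b_i\pm a_i)).
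\]

The maps $\sigma$ and $s_i$ induce M\"obius maps. This is clear for $f=e^t$ and $f=t$. For even $f$, the pair $\{f(\tau-c\pm a_i)\}$ depends only on $u$, so it is invariant under $\tau\mapsto-\tau$. Hence $2c$ or $2c-2a_i$ is a period of $f$, possibly zero. As $a$ is not constant, $2c$ is a period, which is what we need.

Finally, make the M\"obius change $t=\sigma t'$. The zeros of $h_i$ and $q_i$ become $f(s_it'\pm a_i)$, and those of $p_i$ and $\tilde h_i$ become $f(s_i^{-1}\tau\pm a_i)$. By \eqref{zeros}, both $s_2P_{12}s_1^{-1}$ and $s_2Q_{12}s_1^{-1}$ have property \eqref{interp} at $(\tau,s_1s_2t')$, with parameters $a_1,a_2$. So $R$ is the twist of the corresponding lift by $(s_i,s_i)$.
\end{proof}

\section{Curves with two lines}\label{sec:two}

\begin{prop}
In case (b), after a M\"obius change, $R$ is the lift of $\mathrm{H3}^1$ or $\mathrm{H2}$, or a twist of $\mathrm{AY3}$ or $\mathrm{AY2}$.
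\end{prop}
\begin{proof}
Let $\mathbb G$ be the group $\mathbb C^*$ if $h_i=uv-a_i$, and $\mathbb C$ otherwise. By an affine map of $\mathbb G$ of slope $\epsilon$ we mean $v\mapsto bv^\epsilon$ with $\epsilon=\pm1$, or $v\mapsto\epsilon v+b$, respectively. The oblique part of $E_i$ is the graph $u=T_iv$ of such a map. The fields $p_i,q_i$ have a simple zero at $\infty$ and one more zero, which we call $\xi_i(u)$, $\eta_i(v)$. The maps $P,Q$ fix $\infty$, and by \eqref{zeros} their multipliers are
\begin{equation}\label{mult}
\Phi_{12}=F_x=\frac{\xi_2(u)-T_1v}{\xi_1(u)-T_2v},\qquad \Psi_{12}=G_y=\frac{T_2^{-1}u-\eta_1(v)}{T_1^{-1}u-\eta_2(v)}.
\end{equation}
Compare the coefficients of $x$ and $y$ in \eqref{fields}. Up to nonzero constant factors,
\[
\Phi_u/\Phi=\theta\sqrt r,\qquad\Phi_v/\Phi=\chi\sqrt{\tilde r},\qquad\Psi_v/\Psi=\chi\sqrt{\tilde r}.
\]
By \eqref{biq}, $\Phi$ is a nonconstant rational function of $w=u^mv^n$, $mn\neq0$, or of $w=u+\mathrm{const}\cdot\lambda_1\lambda_2v$, respectively. The order of $\Phi_{12}$ at a point $w\notin\mathbb G$ is the same for all generic parameters. It is zero, because $\Phi_{12}\Phi_{21}=1$. So $\Phi$ has a pole along an oblique level curve $\Gamma$ of $w$.

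This curve is a pole of $\theta$ and $\chi$, hence a zero or a pole of $\Psi$. By \eqref{mult} each of $u,v$ is a rational function of the other on $\Gamma$, so $\Gamma$ is the graph of an affine map of $\mathbb G$. Thus $S_i=\xi_i^{-1}$ and $\eta_i$ are affine maps of $\mathbb G$, and
\begin{equation}\label{match}
S_1T_2=T_1\eta_2\qquad\text{or}\qquad S_1T_2=T_2\eta_1 .
\end{equation}
The zeros and poles in \eqref{mult} do not cancel, so $S_1T_2\ne S_2T_1$ and $T_1\eta_2\neq T_2\eta_1$. The maps $S_1T_2$ and $S_2T_1$ have the same slope, since their graphs are level curves of $w$.

Now put $v_3=\eta_3(v)$ in \eqref{cube}. By \eqref{zeros}, $v_k=\eta_k(v)$ for all $k$, and \eqref{T2} gives
\[
\Phi_{23}(u,v_1)\Phi_{12}(u,v_3)=\Phi_{13}(u,v_2).
\]
The pole $u=S_1T_2\eta_3v$ of the second factor differs from the pole $S_1T_3\eta_2v$ of the right side. So it is the zero of the first factor:
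\begin{equation}\label{STS}
S_1T_2\eta_3=S_3T_2\eta_1 .
\end{equation}
Hence $T_2^{-1}S_3^{-1}S_1T_2$ is independent of $\alpha_2$. It follows that $S_2^{-1}S_1$ commutes with $T_1T_2^{-1}$. These two maps are distinct and have the same slope $\lambda_1/\lambda_2$, so $\lambda$ is constant in the additive case too.

We now write $\mathbb G$ additively in both cases. After a scaling of $v$ if $\mathbb G=\mathbb C$, we have
\[
T_iv=a_i-v,\qquad S_ix=\epsilon x+b_i,\qquad\eta_i(v)=\epsilon v+b_i'
\]
with $\epsilon$ constant. By \eqref{STS}, $b+\epsilon b'$ is constant. Since $S_1T_2\neq S_2T_1$, the function $b-\epsilon a$ is not constant.

In the first case of \eqref{match}, $b=a+c$ and $b'=-\epsilon a-c$ with $c$ constant. So $(1-\epsilon^2)a$ is constant and $(1-\epsilon)a$ is not, whence $\epsilon=-1$. Opposite translations of $u$ and $v$ remove $c$. Then both $P$ and $Q$ fix $\infty$ and send $a_2-v$ to $a_1-v$ and $a_1-u$ to $a_2-u$. This is the lift of $\mathrm{H3}^1$ or H2.

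In the second case, $(\epsilon-1)a_2+b_1+b_1'=0$. If $\epsilon\ne1$, then $a$, $b+b'$ and $b+\epsilon b'$ are constant. So $b-\epsilon a$ is constant, which is excluded. Hence $\epsilon=1$, $\xi_i(u)=u-b_i$ and $\eta_i(v)=v-b_i$. This is AY3 or AY2 with parameters $a_i-b_i$, twisted by $(u,v)\mapsto(u+b_i,v-b_i)$.
\end{proof}

\section{Curves made of lines}\label{sec:lines}

\subsection*{Four distinct lines}

\begin{prop}
If $h_i=uv$, then after a M\"obius change $R$ is a twist of the lift of $\mathrm{H3}^0$ or $\mathrm M^\pm$.
\end{prop}
\begin{proof}
Here $F=x\Phi(u,v)$ and $G=y\Psi(u,v)$. By Proposition \ref{prop:fields}, $p_i$ and $q_i$ are constant multiples of $ux$ and $vy$. So $u\Phi_u/\Phi$, $v\Phi_v/\Phi$, $u\Psi_u/\Psi$ and $v\Psi_v/\Psi$ are nonzero constant multiples of $uv\theta$.

Suppose first that $uv\theta$ does not depend on $u,v$. Then $\Phi=c_{12}u^mv^n$ and $\Psi=c'_{12}u^{m'}v^{n'}$ with nonzero integer exponents. The exponents of $u_1$ and $v$ in (Y1) give $m'n=mn'=-1$. After inverting $v$ if necessary, $\Phi/c=\Psi/c'=(u/v)^{\pm1}$. For the upper sign, (Y1) gives $c'=c$, and then (Y3) gives $c_{13}^2=c_{23}^2$. So $c_{12}=s_2^{-2}$ for a function $s$, and $R$ is the twist of $\mathrm M^+$ by the scalings with factors $s_i$. The lower sign is the mirror case, with $c_{12}=s_1^2$.

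Otherwise $\Phi=\phi(w)$ and $\Psi=\psi(w)$ for one primitive monomial $w=u^mv^n$. The functions $\phi,\psi$ have proportional divisors and are not monomials. Let $d,d'$ be their degrees. With $X_k=u_k^mv^n$ and $Y_k=u^mv_k^n$, relations \eqref{cube} and (Y1) give
\begin{gather}
X_2=X_1\phi_{12}(Y_3)^m,\qquad Y_2=Y_3\psi_{23}(X_1)^n,\qquad X_3=X_1\phi_{13}(Y_2)^m,\notag\\
\phi_{12}(X_3)=\phi_{13}(X_2)/\phi_{23}(X_1).\label{mtet}
\end{gather}
We count degrees in $X_1$ for generic $Y_3$. The function $X_3/X_1$ has degree $D=|mn|dd'$. Let $\ell=|\mathrm{ord}_0\phi|+|\mathrm{ord}_\infty\phi|$, so that $\ell<2d$. On the right of \eqref{mtet} the orders at $0,\infty$ cancel and nothing else does. So $d\deg X_3=2d-\ell$, and $\ell$ is $d$ or $0$.

If $\ell=d$, then $X_3$ is a M\"obius function of $X_1$, and $D\le2$. So $d=1$ or $d'=1$, and the divisor of $\phi$ is supported at one point $A\in\mathbb C^*$ and one point $B\in\{0,\infty\}$. At $X_1=A_{23}$, equation \eqref{mtet} gives $X_3=B$. Since $Y_2\in\{0,\infty\}$ there, this forces $Y_2=B$. At $X_1=B$ we then have $Y_2=1/B$, so again $X_3=B$. This is a contradiction.

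So $\ell=0$. Then $X_3/X_1$ is finite and nonzero at $0,\infty$, and $D+1=\deg X_3=2$. We may take $w=u/v$ and
\[
\phi_{ij}=c_{ij}\frac{w-A_{ij}}{w-B_{ij}},\qquad\psi_{ij}=\kappa_{ij}\phi_{ij}^{\,\epsilon},\qquad\epsilon=\pm1.
\]
Putting $X_1=\infty,0$ in \eqref{mtet} shows that $c_{ij}$ and $e_{ij}=\phi_{ij}(0)$ are cocycles, say $c_{ij}=b_i/b_j$ and $e_{ij}=a_i/a_j$. So $A/B=e/c$ is a cocycle as well.

Next put $X_1=A_{23}$ and $X_1=B_{23}$. For $\epsilon=-1$ we get $B_{12}=A_{23}e_{13}$ and $A_{12}=B_{23}c_{13}$. Then $(A_{13}/B_{13})^2=1$, so $A=B$, which is impossible. For $\epsilon=1$ we get $B_{12}=A_{23}c_{13}$ and $A_{12}=B_{23}e_{13}$. So $A_{23}/b_3$ and $A_{12}/a_1$ depend only on $\alpha_2$. After rescaling $a$ we have $A_{12}=a_1b_2$, and $\phi$ is \eqref{H3tw}.

Finally put $Y_3=A_{12}$, so that $X_2=0$, and let $X_1\to\infty$. By \eqref{mtet}, $X_3$ stays finite, so $Y_2\to A_{13}$. Thus $A_{12}=\kappa_{23}c_{23}A_{13}$, that is, $\kappa=1$.
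\end{proof}

\subsection*{Two double lines}

Let $h_i=\mu_i$ and $\tilde h_i=\nu_i$. By \eqref{fields}, $F_x=\mu_1/\mu_2$ and $G_y=\nu_2/\nu_1$. Moreover $\mu_ip_i$ depends only on $u$, and $\nu_iq_i$ only on $v$. By \eqref{biq}, $\nu_1\nu_2F_v/F_u$ depends only on $u$, and $\mu_1\mu_2G_u/G_v$ only on $v$. Hence
\begin{equation}\label{add}
\mu_2F-\mu_1x=\phi_{12}\Big(U(u)+\frac v{\nu_1\nu_2}\Big),\qquad \nu_1G-\nu_2y=\psi_{12}\Big(V(v)+\frac u{\mu_1\mu_2}\Big).
\end{equation}
Here $\phi,\psi$ are rational, while $U,V$ are locally analytic, nonconstant and free of parameters. The second relation \eqref{biq} becomes
\begin{equation}\label{glue}
V'\psi_{12}'=\mathrm{const}\cdot U'\phi_{12}' .
\end{equation}
This form is preserved by affine changes of $u,v$ and by constant rescalings of $\mu,\nu$. Put $m=\mu_1\mu_2\mu_3$, $n=\nu_1\nu_2\nu_3$, $X_k=V(v)+\mu_ku_k/m$ and $Y_k=U(u)+\nu_kv_k/n$. Then \eqref{cube}, (Y2) and (Y3) read
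\begin{gather}
X_2=X_1+\frac{\phi_{12}(Y_3)}m,\quad Y_2=Y_3+\frac{\psi_{23}(X_1)}n,\quad X_3=X_1+\frac{\phi_{13}(Y_2)}m,\quad Y_1=Y_3+\frac{\psi_{13}(X_2)}n,\label{ahex}\\
\psi_{12}(X_3)=\psi_{13}(X_2)-\psi_{23}(X_1),\qquad\phi_{23}(Y_1)=\phi_{13}(Y_2)-\phi_{12}(Y_3).\label{atet}
\end{gather}

\begin{prop}
A coupled YB map of the form \eqref{add} is affine or, after a M\"obius change, a twist of $\mathrm{AY1}$ or of the lift of $\mathrm{H1}$.
\end{prop}
\begin{proof}
If $\psi$ is affine, then $X_3$ is affine in $X_1$ by \eqref{atet}, so $\phi$ is affine by \eqref{ahex}. The converse is the mirror statement. In that case $U',V'$ are constant by \eqref{glue}, and $R$ is affine.

Suppose that neither is affine, and let $d,d'$ be the degrees of $\phi,\psi$. As functions of $X_1$, $X_3-X_1$ has degree $dd'$, while $X_3$ has degree at most $2$ by \eqref{atet}. If both $\phi$ and $\psi$ had a pole at $\infty$, then $dd'\ge4$, which is impossible. If $\psi(\infty)$ is finite, then $X_3$ has degree $dd'+1$, so $d=d'=1$. The case of finite $\phi(\infty)$ is the mirror one. Thus
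\[
\phi_{ij}(Y)=c_{ij}+\frac{\kappa_{ij}}{Y-B_{ij}},\qquad\psi_{ij}(X)=c'_{ij}+\frac{\kappa'_{ij}}{X-A_{ij}}.
\]
Expanding \eqref{atet} at $X_1=\infty$ and at $Y_3=\infty$ shows that $c,c',\kappa,\kappa'$ are additive cocycles. Write $c_{ij}=b_i-b_j$ and $c'_{ij}=b'_i-b'_j$. Putting $X_1=A_{23}$ in the first equation and $Y_3=B_{12}$ in the second gives
\begin{equation}\label{AB}
A_{12}-A_{23}=(b_1-b_3)/m,\qquad B_{23}-B_{12}=(b'_1-b'_3)/n.
\end{equation}
For $Y_3=B_{12}$ we have $X_2=\infty$, and the first equation \eqref{atet} says that $X_3-X_1$ is affine in $X_1$ with slope $-\kappa'_{13}/\kappa'_{23}$. By \eqref{ahex} this slope must be $n\kappa_{13}/(m\kappa'_{23})$. So $n\kappa_{13}=-m\kappa'_{13}$, and $\mu_2/\nu_2$ is constant. We normalize $\nu=\mu$, so that $\kappa'=-\kappa$.

The two sides of \eqref{glue} have the same oblique polar curve. With $M=\mu_1\mu_2$ this means that
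\begin{equation}\label{polar}
v=M(B_{12}-U(u))\quad\Longleftrightarrow\quad u=M(A_{12}-V(v)).
\end{equation}
In particular $U,V$ are M\"obius maps. There are three cases.

Suppose $\mu$ is not constant. The left side of the first equation \eqref{AB} is a sum of a term free of $\alpha_3$ and a term free of $\alpha_1$. So the mixed difference of $(b_1-b_3)/(\mu_1\mu_3)$ in $\alpha_1,\alpha_3$ vanishes, which means that $b/\mu$ is an affine function of $1/\mu$. Thus $c_{12}$ is a constant multiple of $\mu_1-\mu_2$, and a translation of $u$ removes it. We remove $c'$ likewise. Then $A,B$ are constants, which we absorb in $V,U$. Since $M$ varies, \eqref{polar} shows that $U$ preserves $\{0,\infty\}$, and then that $U=e/u$, $V=e/v$ with $e$ constant.

Suppose $\mu=1$ and $U$ is not affine. Putting $u=\infty$ and $v=\infty$ in \eqref{polar} shows that $A,B$ are constant. So $c=c'=0$ by \eqref{AB}. After translations we again have $A=B=0$, $U=e/u$, $V=e/v$. In both of these cases
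\[
\mu_2F-\mu_1x=\frac{\kappa_{12}\,u}{e+uv/M},\qquad\mu_1G-\mu_2y=-\frac{\kappa_{12}\,v}{e+uv/M}.
\]
Up to a scaling of $v$, this is AY1 twisted by $(u,v)\mapsto(\mu_iu,v/\mu_i)$.

Suppose $\mu=1$ and $U$ is affine. By scaling $v$ we arrange $U'=-1$, and then $V'=-1$. By \eqref{AB}, $A_{12}-b_1-b_2$ and $B_{12}+b_1'+b_2'$ are constant, and by \eqref{polar} so is $A_{12}+B_{12}$. Hence $c'=c$. After a translation of $v$,
\[
F-x=G-y=b_1-b_2-\frac{\kappa_{12}}{u-v-b_1-b_2}.
\]
This is H1 twisted by the translations by $b_i$.
\end{proof}

\begin{prop}
If $R$ is affine, its linear part is, after a scaling of $v$, a twist of a map in the linear list. The maps of that list are YB maps.
\end{prop}
\begin{proof}
The linear part of an affine YB map is a YB map. By \eqref{add} and \eqref{glue}, after constant rescalings of $\mu$, $\nu$ and $v$, it reads
\[
\mu_2F-\mu_1x=g_{12}\Big(u+\frac v{\nu_1\nu_2}\Big),\qquad\nu_1G-\nu_2y=g_{12}\Big(v+\frac u{\mu_1\mu_2}\Big).
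\]
Put $a=1/(\mu\nu)$. This map is the twist, by the scalings with factors $\mu_i$, of
\[
F=x+g_{12}(u+a_1a_2v),\qquad G=\frac{a_1}{a_2}\,y+a_1g_{12}(u+v).
\]
By \eqref{ahex}, each of the equations \eqref{atet} is equivalent to
\begin{equation}\label{cubic}
g_{13}-g_{12}-g_{23}=a_1a_2a_3\,g_{12}g_{13}g_{23}.
\end{equation}
Equation (Y1) says that $Z_{12}+Z_{23}=Z_{13}$, where $Z_{ij}=g_{ij}(X_k-(1-a_ia_j)v)$ and $k$ is the third index. Given \eqref{atet}, this means that $(1-a_ia_j)g_{ij}$ is an additive cocycle. The mirror equation (Y4) means the same. So this condition and \eqref{cubic} are together equivalent to the YB equation.

If $a_1a_2\neq1$, then $g_{ij}=(A_j-A_i)/(1-a_ia_j)$ with $A$ nonconstant. After clearing denominators, \eqref{cubic} becomes the cyclic sum
\[
\sum(A_2-A_1)\,(A_3^2+a_3+a_3^{-1})=0.
\]
It says that $A^2+a+a^{-1}$ is an affine function of $A$. Shifting $A$ by a constant we obtain L2.

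If $a_1a_2=1$, then $a=\pm1$. Multiplying $\mu,\nu,g$ by $\sqrt{-1}$ and changing the sign of $v$ reverses the sign of $a$, so we take $a=-1$. Then \eqref{cubic} says that $g=\pm1$ or that $(1+g_{ij})/(1-g_{ij})$ is a cocycle. After $v\mapsto-v$ this gives $\mathrm L^\pm$ and L1.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\begin{rem}
For skew--symmetric $g$, equation \eqref{cubic} is equivalent to the functional equation of Bobenko and Suris \cite{BS} for scalar linear systems on bipartite quad--graphs. They found its elliptic solutions, and L2 is a two--field form of these.
\end{rem}

\section{Conclusions}\label{sec:concl}

Apart from twists and from the monomial and affine maps, the two sources of six--point YB maps named in \cite{PT}, the lists of \cite{ABS1} and \cite{AY}, give all the coupled ones. The two monomial maps are essentially one, since $\mathrm M^-$ is the twist of $\mathrm M^+$ by $(u,v)\mapsto(1/u,1/v)$.

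Several properties which are usually imposed now follow from the YB equation. For every coupled six--point YB map, $F$ and $G$ have degree one in each field. A map which is neither affine nor monomial in suitable coordinates is unitary.

M\"obius changes and twists preserve the curve $E_i$ up to isomorphism. It is smooth exactly for the twists of the KN map of \cite{PT}, and no other nonlinear normal form needs an irrational parameter curve. In particular the Landau--Lifshits map of \cite{PT} does not give a separate normal form. This agrees with the derivation of the elliptic chains from Q4 in \cite{AS}. The only other elliptic family is the linear map L2.

We have not listed the admissible free terms of the affine maps. They solve a system of linear equations, and they disappear from the lattice system when a particular solution is subtracted. The uncoupled maps, and six--point maps with vector fields $u,v$, remain to be classified.

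\end{document}
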